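\documentclass[twoside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{situation}[thm]{Situation}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setenumerate[1]{leftmargin=*,label=(\alph*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\OC}{\cO_{\CC_p}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\UM}{\mathcal{UM}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\GQ}{\mathrm G_{\Q}}
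\newcommand{\GQp}{\mathrm G_{\Q_p}}
\newcommand{\Ga}{\mathrm G}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Be}{\mathrm B}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\Kit}{\mathrm{Kit}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cp}{\mathrm{cp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\fil}{fil}

\begin{document}

\title{Motivic periods in Hida families from an expansion at the cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Fukaya and Kato \cite{FK} predict the values of the $p$-adic $L$-function of a motive in
terms of a complex and a $p$-adic period, both defined by comparison isomorphisms. For a Hida
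family, Kitagawa \cite{Kit} constructed a $p$-adic $L$-function whose values involve instead
error terms defined by modular symbols. The main theorem of F\"utterer \cite{Fue} reconciles
the two. Under two conditions on the family, Kitagawa's function takes the predicted values up
to a sign, once it is corrected by a unit and by Euler factors. We give a short proof of this
result, which is Theorem~\ref{thm:main} below.

The proof in \cite{Fue} rests on Ohta's $\Lambda$-adic Eichler--Shimura isomorphism
\cite{Oht95} and on its compatibility with all weights, which Kings, Loeffler and Zerbes
\cite{KLZ} deduce from Kato's explicit reciprocity law. To apply these results it rewrites
Kitagawa's modular symbols as trace compatible systems. We replace all of this by one linear
form. Near the cusp $\infty$, an \'etale class is the Kummer class of a power series
$1+\lambda q+\cdots$, and we take the coefficient $\lambda$. It can be evaluated directly on
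Kitagawa's symbols, and it computes the Hodge--Tate map in every weight. The quotient of the
two periods then comes out of a $2\times2$ determinant, and the local factor at $p$ cancels
formally.

What remains is to show that the value of $\lambda$ on a basis element is a unit. For this
step, and for no other, we use the unbounded denominators theorem of Calegari, Dimitrov and
Tang \cite{CDT}. The argument for this step in \cite{Fue} is incomplete. Moreover, the
statement has to be read with unramified scalars, as in \cite{FK}, and Euler factors have to be
divided out. Remark~\ref{rem:compare} explains these three points.

The closest earlier construction is that of Colmez and Wang \cite{CW}. They restrict completed
cohomology to a neighbourhood of $\infty$, take the first coefficient, and use it to study
$p$-adic periods in non-Eisenstein families. Our $\lambda$ is an elementary version of this
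idea at finite level. The description of the Hodge--Tate map by logarithmic derivatives goes
back to Coleman \cite{Col}, and a proof of the compatibility by Hodge--Tate theory is announced
in \cite{KLZ}. Proposition~\ref{prop:stable} is related to work of Vatsal \cite{Vat} and Ohta
\cite{Oht20} on $\mu$-type subgroups, and to the conjectures of Manin and Stevens treated in
\cite{CLN}. The last step of Theorem~\ref{thm:unit} is Ribet's method \cite{Rib}.

\subsection*{Notations and conventions}

Let $p$ be an odd prime. We fix embeddings of $\Qb$ into $\CC$ and $\Qb_p$, and we identify
$\CC$ with $\Qb_p$ compatibly with them. The system $\zeta=(e^{2\pi i/p^j})_j$ trivializes all
Tate twists and determines $t\in\mathrm B_\dR^+$. The cyclotomic character is $\kappa$.
Dirichlet characters are viewed as Galois characters through the action on roots of unity.
They vanish on non-units, $\bar\chi$ is the inverse of $\chi$, and $\Ga(\chi)$ is the Gau\ss{}
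sum.

The cohomology of varieties is always geometric. We use the $p$-adic comparison isomorphism in
the form of \cite{Sch13a}. Signs are normalized on $\Gm$: the class with integral $1$ over the
unit circle is the Kummer class $[z]$ of the coordinate, and the two comparison isomorphisms
send it to $(2\pi i)^{-1}dz/z$ and $t^{-1}dz/z$.

\section{Modular forms, their motives and the cusp at infinity}

\subsection{Modular curves and modular symbols}\label{sec:ms}

Let $M\ge5$ be divisible by $p$. Let $Y=Y_1(M)$ classify elliptic curves with a point of order
$M$, with uniformization $\tau\mapsto(\CC/(\Z\tau+\Z),1/M)$, and let $X$ be its
compactification. Write $\mathcal H$ for the relative $H^1$ of the universal curve.

Modular symbols of weight $k\ge2$ are the $\Gamma_1(M)$-equivariant homomorphisms from
$\Div^0(\mathbb P^1(\Q))$ to $\Sym^{k-2}$ of the standard representation. They form the group
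$H^1_c(Y,\Sym^{k-2}\mathcal H)$ \cite[Prop.~4.2]{AS}. After inverting $p$ we view their values
as linear forms on polynomials $P(z)$ of degree at most $k-2$. A cusp form $f$ gives the symbol
\[ \xi_f(\{b\}-\{a\})(P)=(2\pi i)^{k-1}\int_a^bf(z)P(z)\,dz. \]
Complex conjugation acts through $z\mapsto-z$, and $x=x^++x^-$ is the decomposition into
eigenvectors.

The \emph{constant term} of a symbol $x$ is $x^0(\fd)=x(\fd)(1)$. If $x$ is integral, then $x^0$
modulo $p^j$ is a symbol of weight $2$ and level $Mp^j$. In cohomology, $x\mapsto x^0$ is
induced by evaluating $\Sym^{k-2}\mathcal H$ at the marked point of order $p^j$, so it commutes
with $\GQ$. It also commutes with all $T_\ell$, including $U_p=T_p$, and
$\langle d\rangle(x^0)=d^{k-2}(\langle d\rangle x)^0$.

\subsection{Motives for modular forms}\label{sec:motives}

Let $f=\sum a_vq^v\in S_k(\Gamma_1(M),\psi_f)$ be an ordinary newform, or the ordinary
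$p$-stabilization of a newform. In both cases call the newform $f^\new$. Let $Z$ be the
Kuga--Sato variety over $X$. The $f$-eigenspace in the parabolic part of $H^{k-1}(Z)$, with
coefficients in $\Qb$, is the motive $V$ of $f^\new$. (In the second case the identification is
made by the degeneracy maps.) We recall its standard properties; see \cite{Scholl},
\cite[\S1]{DFG} and \cite{Wil}.

\begin{enumerate}[label=(V\arabic*)]
\item The realization $V_p=V_\Be\otimes\Qb_p$ is the $f$-eigenspace of modular symbols and has
  the basis $\xi_f^+,\xi_f^-$. It is irreducible, with determinant $\psi_f^{-1}\kappa^{1-k}$
  and $L$-function $L(f^\new,z)$. It has a unique unramified $\GQp$-stable line $V^0$, on which
  the geometric Frobenius acts by $a_p$.
\item The Hodge filtration on $V_\dR$, taken over $\Qb$, jumps at $0$ and $k-1$. In the
  coordinates of the Tate curve $\Gm/q^\Z$, the line $\fil^{k-1}$ is spanned by
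  \[ \omega_f=f(q)\,\frac{dq}q\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{k-2}}{z_{k-2}}. \]
  We pass from $H^1(Y,\mathcal H^{\otimes(k-2)})$ to the fibre power of the universal curve by
  $a\otimes v_1\otimes\dots\otimes v_{k-2}\mapsto a\cup v_1\cup\dots\cup v_{k-2}$. Integration
  along the fibres then shows that the Betti class of $\omega_f$ is $\xi_f$.
\item Poincar\'e duality and the Atkin--Lehner correspondence identify $\det V$ with
  $\Qb(1-k)$ over $\Qb$. So $V_\Be$ and $V_\dR$ carry nonzero alternating forms
  $\langle\,,\rangle$ for which the comparison isomorphisms $\cp_\infty$ and $\cp_p$ have
  determinants $(2\pi i)^{1-k}$ and $t^{1-k}$.
\end{enumerate}

\subsection{The first coefficient of an \'etale class}

Put $R^+=\overline\Z_p\otimes_{\Z_p}\Z_p[[q]]$ and $R=R^+[1/p]$. The ring $R$ is a union of
principal ideal domains and $R^\times=\Qb_p^\times\times(1+qR^+)$. Hence
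\[ H^1(\Spec R,\Z/p^j)=(1+qR^+)/(1+qR^+)^{p^j}. \]
The Tate curve with the point $e^{2\pi i/M}$ gives a morphism $\Spec R\to X$.

\begin{dfn}
  For $x\in H^1(X,\Z/p^j)$ let $g_x\in1+qR^+$ represent its pull-back to $\Spec R$. Define
  $\lambda(x)\in\OC/p^j$ to be the coefficient of $q$ in $g_x$.
\end{dfn}

The map $\lambda$ is additive and is compatible with changing $j$ and with raising the level.
It extends linearly to $H^1_c(Y,B)\to H^1(X,B)\to B\otimes_{\Z_p}\OC$ for every finite
$\Z_p$-module $B$. For an integral symbol $x$ of any weight we put
$\lambda(x)=\lim_j\lambda(x^0\bmod p^j)\in\OC$, and we extend this linearly.

If $x$ is the Kummer class of a function $g$ on $X$, then $g(q)$ is $g_x$ times a $p^j$-th
power in $\Quot R$. Let $\sigma\in\GQ$ act on $\mu_M$ by $d$, and put
$\langle\sigma\rangle=\langle d\rangle$. Since $\sigma$ multiplies the marked point of the Tate
curve by $d$, we have
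\begin{equation}\label{eq:galois}
  \sigma(g(q))=(\langle\sigma\rangle\sigma g)(q),\qquad
  \sigma(\lambda(x))=\kappa(\sigma)\lambda(\langle\sigma\rangle\sigma x)
  \quad\text{for }\sigma\in\GQp.
\end{equation}

The graded form of $\cp_p$ is the Hodge--Tate decomposition. Write its component in
$\fil^{k-1}V_\dR\otimes\CC_pt^{1-k}$ as $x\mapsto\HT(x)t^{1-k}$.

\begin{prop}\label{prop:ht}
  For $x\in V_p\otimes_{\Qb_p}\CC_p$ we have $\HT(x)=\lambda(x)\,\omega_f$.
\end{prop}
\begin{proof}
  We use the local description of $\HT$ from \cite[Cor.~6.19, Thm.~8.4]{Sch13a} and
  \cite[Prop.~3.23, Lem.~3.24]{Sch13b}. For every smooth rigid space $S$ over $\CC_p$, the
  inclusion $\Z_p\subset\widehat\cO_S$ induces maps $\HT\colon H^i(S,\Z_p)\to H^0(S,\Omega^i)$.
  They are functorial, compatible with products, and send the Kummer class of a unit $u$ to
  $du/u$. For $S=Z$ and $i=k-1$ they give the map above. If $S$ is a circle, the image of
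  $H^1(S,\Z_p)$ is bounded, by \cite[Lem.~5.5]{Sch13a}.

  Let $S$ be the circle $|q|=|p|$ and let $\pi\colon S\times\Gm^{k-2}\to Z$ be the Tate
  uniformization. Take any integral symbol $x$ of weight $k$. Evaluation at the element $\zeta$
  of the Tate module of $\Gm/q^\Z$ turns $x|_S$ into a class $x_S\in H^1(S,\Z_p)$. The K\"unneth
  formula holds for $S\times\Gm^{k-2}$ by the comparison theorem \cite{Ber}, and inversion in
  each of the $k-2$ factors multiplies $x$ by $-1$. So functoriality of the Leray spectral
  sequence gives
  \[ \pi^*x=x_S\cup[z_1]\cup\dots\cup[z_{k-2}]. \]
  Modulo $p^j$ the class $x_S$ is the pull-back of $x^0$. It is therefore the Kummer class of a
  series $g_j\in1+qR^+$ with first coefficient $\lambda(x)$ modulo $p^j$. By boundedness
  $\HT(x_S)=\lim_jdg_j/g_j$, and so
  \[ \pi^*\HT(x)=\bigl(\lambda(x)q+\cdots\bigr)\frac{dq}q\wedge\frac{dz_1}{z_1}\wedge\dots
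    \wedge\frac{dz_{k-2}}{z_{k-2}}. \]
  By linearity this holds on $V_p\otimes\CC_p$. There $\HT(x)$ is a multiple of $\omega_f$, and
  $a_1=1$.
\end{proof}

We need the following theorem, which is \cite[Thm.~1.0.1]{CDT} in the version for number
fields stated there.

\begin{thm}[Calegari--Dimitrov--Tang]\label{thm:cdt}
  Let $h$ be holomorphic on the upper half plane, invariant under a subgroup of finite index in
  $\mathrm{SL}_2(\Z)$, and meromorphic at the cusps. If $h$ has a $q$-expansion in
  $K\otimes\Z((q))$ for a number field $K$, then $h$ is invariant under a congruence subgroup.
\end{thm}

\begin{prop}\label{prop:stable}
  Let $W\subseteq H^1(X,\Z/p)$ be a subspace which is stable under $\GQ$ and under all Hecke
  and diamond operators. If $U_pW=W$ and $\lambda(W)=0$, then $W=0$.
\end{prop}
\begin{proof}
  We first show that $W$ pulls back to zero on $\Spec R$. Write
  $qg_x'/g_x=\sum b_v(x)q^v$ modulo $p$, so that $b_1=\lambda$. The class $T_\ell x$ is
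  represented by
  \[ g_{\langle\ell\rangle x}(q^\ell)\prod_{\eta^\ell=1}g_x(\eta q^{1/\ell}), \]
  where the first factor is omitted if $\ell\mid M$. Hence
  $b_v(T_\ell x)=b_{v\ell}(x)+\ell\,b_{v/\ell}(\langle\ell\rangle x)$, with the same convention.
  By induction all $b_v$ vanish on $W$. For $x\in W$ we get $g_x'\equiv0\pmod p$, which means
  $g_x=g_0(q^p)(1+pu)$ with $g_0\in1+qR^+$ and $u\in qR^+$. Since
  $\sum_{\eta^p=1}u(\eta q)\in pR^+$, the class $U_px$ is represented by an element of
  $g_0^p\cdot(1+p^2qR^+)$. This is a $p$-th power. As $U_pW=W$, the claim follows.

  Now let $x\in W$ be the Kummer class of a function $g$ on $X$ defined over $\Qb$. Multiplying
  by a constant and by the $p$-th power of a polynomial in the $j$-invariant, we may assume that
  $g$ is regular on $Y$ and that $g(q)=h^p$ with $h\in q^e(1+qK[[q]])$ for a number field $K$.
  The Tate curve shows that $g(q)\in K\otimes\Z((q))$. So $h$ is integral at almost all places.

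  At each remaining place, say above $\ell$, form the ring $R$ with $\ell$ in place of $p$. The
  pull-back of $x$ to this ring vanishes. For $\ell\ne p$ this holds because $1+qR^+$ is
  $p$-divisible. For $\ell=p$ it follows from the first paragraph, from \eqref{eq:galois} and
  from the stability of $W$. So $h$ lies in $\Quot R$, and hence in the normal ring $R[1/q]$.
  Thus $h$ has bounded denominators.

  The divisor of $g$ is divisible by $p$, so $h$ is holomorphic on the upper half plane. Its
  stabilizer in $\Gamma_1(M)$ is the kernel $\Gamma'$ of $x\colon\Gamma_1(M)\to\Z/p$. By
  Theorem~\ref{thm:cdt}, $\Gamma'$ is a congruence subgroup. Since $x$ comes from $X$, the group
  $\Gamma'$ contains all unipotent elements of $\Gamma_1(M)$. By Wohlfahrt's theorem \cite{Woh},
  a congruence subgroup which contains all conjugates of
  $\left(\begin{smallmatrix}1&M\\0&1\end{smallmatrix}\right)$ contains $\Gamma(M)$ up to sign.
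  As $\Gamma'$ also contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, we get
  $\Gamma'=\Gamma_1(M)$ and $x=0$.
\end{proof}

\section{Modular symbols and Hida families}

\subsection{Modular symbols for Hida families}

\begin{situation}\label{sit}
  Let $\cO$ be the ring of integers in a finite extension of $\Q_p$ and put
  $\Lambda^\wt=\cO[[1+p\Z_p]]$. Let $F$ be a new Hida family of tame level $N$, where $p\nmid N$
  and $Np\ge4$. Its coefficient ring $\cI$ is a normal local domain, finite over $\Lambda^\wt$.
  Its $U_p$-eigenvalue is $\alpha\in\cI^\times$.
\end{situation}

An \emph{arithmetic point} of weight $k\ge2$ is an $\cO$-algebra map
$\phi\colon\cI\to\overline\Z_p$ with $\phi([\gamma])=\varepsilon(\gamma)\gamma^k$ for a character
$\varepsilon$ of finite order. These points are Zariski dense. The member $F_\phi$ has some
level $Np^r$ and is a form as in \S\ref{sec:motives}.

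Let $\UM$ be the $\cO$-dual of $\bigcup_rH^1_c(Y_1(Np^r),\cO)$. Its ordinary part is finitely
generated over $\Lambda^\wt$, and Kitagawa's \emph{$\cI$-adic modular symbols} are the elements
of $\Hom_{\Lambda^\wt}(\UM^\ord,\cI)$ \cite[\S5]{Kit}. By duality, the reduction of such a
symbol $\Xi$ to a finite quotient $B$ of $\cI$ is the same as a class
\[ \Xi_B\in H^1_c(Y_1(Np^r),B),\qquad r\gg0. \]
The Hecke operators and $\GQ$ act through these classes. In the limit, $\Xi$ has values
$\Xi(\fd)\in\cI$ on divisors $\fd$.

Kitagawa's control theorem \cite[Thms.~5.3, 5.5]{Kit} gives, for each arithmetic point $\phi$, a
unique ordinary symbol $\Xi_\phi$ of the weight and level of $F_\phi$ such that
\begin{equation}\label{eq:control}
  \Xi_\phi^0(\fd)=\phi(\Xi(\fd))\quad\text{for all }\fd.
\end{equation}
By uniqueness and \S\ref{sec:ms}, the map $\Xi\mapsto\Xi_\phi$ commutes with the $T_\ell$ and
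with $\GQ$.

Let $\cT$ be the $F$-eigenspace of $\cI$-adic modular symbols, and let $\rho$ be the action of
$\GQ$ on it. From now on we assume the two conditions of \cite{Fue}.

\begin{cond}\label{cond:free}
  The modules $\cT^+$ and $\cT^-$ are free of rank $1$ over $\cI$. We fix bases $\Xi^\pm$.
\end{cond}

\begin{cond}\label{cond:line}
  The embeddings of $\Qb$ are such that $\cT^+$ is the unramified $\GQp$-stable line of $\cT$.
  We call its character $\delta$.
\end{cond}

\begin{lem}\label{lem:primitive}
  For every prime $Q\subset\cI$ of height one, the reductions of $\Xi^+$ and $\Xi^-$ are
  linearly independent over $\cI/Q$.
\end{lem}
\begin{proof}
  They have different signs, so it is enough to see that they are nonzero. There is
  $y\in\Quot\cI\smallsetminus\cI$ with $yQ\subseteq\cI$. If $\Xi^\pm$ took values in $Q$, then
  $y\Xi^\pm$ would lie in $\cT^\pm=\cI\Xi^\pm$, which is false.
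\end{proof}

Taking $Q=\ker\phi$ and $f=F_\phi$, we obtain $\cT\otimes_\phi\Qb_p=V_p$ and
\begin{equation}\label{eq:e}
  \Xi_\phi^\pm=e^\pm\xi_f^\pm\quad\text{with }e^\pm\ne0.
\end{equation}
The number $e^\pm$ is Kitagawa's $p$-adic error term divided by his complex one. The vector
$\Xi_\phi^+$ spans $V^0$.

\subsection{The period of the family}

Put $\widehat\cI=\varprojlim_BB\otimes_{\Z_p}\OC$, where $B$ runs over the finite quotients of
$\cI$. Let $\widetilde\cI\subset\widehat\cI$ be defined in the same way with the Witt vectors
$W(\overline{\mathbb F}_p)$ in place of $\OC$. The group $\GQp$ acts on the second factor.
Taking the limit of the $\lambda(\Xi_B)$ gives an $\cI$-linear map
$\lambda\colon\cT\to\widehat\cI$. Extend $\phi$ linearly over $\OC$. Then \eqref{eq:control} says
that
\begin{equation}\label{eq:lambda}
  \phi(\lambda(\Xi))=\lambda(\Xi_\phi).
\end{equation}

\begin{dfn}
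  We put $U=\lambda(\Xi^-)$.
\end{dfn}

\begin{lem}\label{lem:descent}
  We have $\lambda(\Xi^+)=0$ and $\sigma U=\delta(\sigma)^{-1}U$ for $\sigma\in\GQp$. Moreover
  $U=U_0u$ with $U_0\in\cI$ and $u\in\widetilde\cI^\times$.
\end{lem}
\begin{proof}
  The operator $\kappa(\sigma)\langle\sigma\rangle$ acts on $\cT$ as $\det\rho(\sigma)^{-1}$,
  because at each $\phi$ both give $\psi_f(\sigma)\kappa(\sigma)^{k-1}$. So \eqref{eq:galois}
  becomes
  \[ \sigma(\lambda(\Xi))=\det\rho(\sigma)^{-1}\lambda(\rho(\sigma)\Xi). \]
  Modulo $\ker\phi$, an open subgroup of inertia therefore acts on $\lambda(\Xi^+)$ by
  $\kappa^{k-1}$. By Tate's theorem \cite{Tate}, $\lambda(\Xi^+)$ vanishes modulo $\ker\phi$.
  Applying $\Z_p$-linear forms $\OC\to\Z_p$ and using the density of the points $\phi$, we get
  $\lambda(\Xi^+)=0$. The formula for $\sigma U$ follows, since $\rho|_{\GQp}$ is triangular.

  As $\delta$ is unramified, Hilbert's Theorem 90 gives $u\in\widetilde\cI^\times$ with
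  $\sigma u=\delta(\sigma)^{-1}u$. Then $U/u$ is fixed by $\GQp$. As a compact $\Z_p$-module,
  $\cI$ is a product of copies of $\Z_p$. So the invariants of $\widehat\cI$ are $\cI$, by the
  theorem of Ax--Sen--Tate.
\end{proof}

\begin{thm}\label{thm:unit}
  The element $U$ is a unit of $\widetilde\cI$.
\end{thm}
\begin{proof}
  Otherwise $U_0$ lies in a prime $Q\subset\cI$ of height one. Let $B$ be a finite quotient of
  $\cI/Q$, and choose $M=Np^r$ so large that $\Xi_B^\pm\in H^1_c(Y,B)$. By
  Lemma~\ref{lem:descent}, $\lambda(\Xi_B)=0$ for all $\Xi\in\cT$.

  \emph{Step 1: each $\Xi_B$ maps to zero in $H^1(X,B)$.} Apply all homomorphisms
  $B\to\Q_p/\Z_p$ to all $\Xi_B$. The results generate a finite subgroup of
  $H^1(X,\Q_p/\Z_p)$. It is stable under $\GQ$ and the Hecke and diamond operators, it is killed
  by $\lambda$, and $U_p$ is bijective on it. Its $p$-torsion is zero by
  Proposition~\ref{prop:stable}, so the subgroup is zero.

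  \emph{Step 2: $\rho$ modulo $Q$ is trivial on $\mathrm G_E$, where $E=\Q(\mu_N)$.} By Step 1,
  $\Xi_B$ is the boundary of a $B$-valued function $b$ on the cusps of $X$. It is then also the
  boundary of $\alpha^{-n}U_p^nb$ for every $n$, where
  \[ (U_p^nb)(a/c)=\sum_{i\bmod p^n}b\Bigl(\frac{a+ic}{cp^n}\Bigr),\qquad(a,c)=1. \]
  If $p\mid c$, the fractions on the right are in lowest terms, and the cusps they define depend
  only on $i$ modulo $p^r$. For large $n$ the sum therefore vanishes in $B$. So we may assume
  that $b$ is supported on cusps $a/c$ with $p\nmid c$. The cusp $a/c$ is rational over
  $\Q(\mu_{(c,M)})$, which is then contained in $E$. Thus $\mathrm G_E$ fixes $\Xi_B$ for every
  $B$, and Lemma~\ref{lem:primitive} gives the claim.

  \emph{Step 3: a contradiction.} On inertia at $p$, the character $\det\rho$ takes all the
  values $\gamma[\gamma]^{-1}$ with $\gamma\in1+p\Z_p$. These form an infinite group in the
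  reduction of $\Lambda^\wt$ modulo the uniformizer of $\cO$. So Step 2 forces $p\notin Q$, and
  $L_Q=\Quot(\cI/Q)$ is a finite extension of $\Q_p$.

  Write $\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the basis
  $\Xi^+,\Xi^-$. Modulo $Q$ the image is abelian and contains complex conjugation, so it is
  diagonal. The entry $c$ is not identically zero, by irreducibility. Divide $c$ by the largest
  possible power of a uniformizer of $\cI_Q$, reduce modulo $Q$, and divide by $a$. This gives a
  nonzero continuous map $y\colon\GQ\to L_Q$ with
  \[ y(\sigma\tau)=y(\sigma)+(d/a)(\sigma)\,y(\tau). \]
  It vanishes at complex conjugation $\sigma_\infty$, and it vanishes on $\GQp$ by
  Condition~\ref{cond:line}. On $\mathrm G_E$ it is a homomorphism, and
  $y(\sigma\tau\sigma^{-1})=(d/a)(\sigma)y(\tau)$ for $\tau\in\mathrm G_E$. So this homomorphism
  is unramified at every place above $p$. Its target is torsion free, so it is zero by the
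  finiteness of the class number. Hence $y$ factors through the abelian group $\Gal(E/\Q)$, and
  \[ y(\sigma)=y(\sigma\sigma_\infty)=y(\sigma_\infty\sigma)=-y(\sigma). \]
  This contradicts $y\ne0$.
\end{proof}

\section{Periods and $p$-adic $L$-functions}

Fix $D\ge1$ prime to $p$ and put
\[ G=\Gal(\Q(\mu_{Dp^\infty})/\Q)=(\Z/D)^\times\times\Z_p^\times,\qquad
  \Lambda=\cI[[G]],\qquad\widetilde\Lambda=\widetilde\cI[[G]]. \]
As in \cite{Fue}, $\cO$ contains the $D$-th roots of unity. To ease notation we let it contain
the values of the characters of $(\Z/D)^\times$ as well.\footnote{Otherwise, carry out
  Definition~\ref{dfn:euler} and Proposition~\ref{prop:division} after adjoining these values
  and normalizing $\cI$. The elements $\cP_\ell$ and $\mu'$ obtained there are determined by
  their specializations. So they are Galois invariant and descend to the normal ring $\cI$.}

The following notation is used throughout. We let $\phi$ be an arithmetic point of weight $k$
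and put $f=F_\phi$. We let $\chi=\theta\chi_p$, where $\theta$ is a character modulo $D$ and
$\chi_p$ is primitive of conductor $p^m$ with $m\ge0$. Further $1\le n\le k-1$ and
$s=-\chi(-1)(-1)^n$. The ordinary form attached to the newform $f^\new\otimes\theta$ is called
$f'$; its $U_p$-eigenvalue is $\alpha'=\phi(\alpha)\theta(p)$. For a cusp form $g$ of weight $k$
put $L(g,\chi_p,z)=\sum\chi_p(v)a_v(g)v^{-z}$ and
\[ \cL(g,\chi_p,n)=(n-1)!\,\Bigl(1-\frac{\bar\chi_p(p)p^{n-1}}{\alpha'}\Bigr)
  \frac{p^{m(n-1)}\Ga(\bar\chi_p)}{\alpha'^{\,m}(2\pi i)^{n+1-k}}\,L(g,\chi_p,n). \]

\subsection{The interpolation formula of Fukaya and Kato}

Let $\theta$ be primitive. Put $\cM=V(\bar\chi)(n)$ and $\cM^0=V^0(\bar\chi)(n)$. We have
$\cM_p^+=V_p^{-s}(\bar\chi)(n)$. As in \cite[\S3.2.4]{Fue}, let
$\beta\colon\cM_p^+\to\cM^0$ be induced by $\Xi_\phi^{-s}\mapsto\Xi_\phi^+$.

Choose bases of the lines $\cM_\Be^+$ and $\cM_\dR/\fil^0$. The period $\Omega_\infty$ is the
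determinant of the map between them given by $\cp_\infty$. The period $\Omega_p$ is
$t^{-n}\varepsilon(\cM^0)^{-1}$ times the determinant of the map given by $\cp_p\circ\beta$. Here
\[ \varepsilon(\cM^0)=\alpha'^{\,m}p^{-nm}\Ga(\chi_p) \]
is the local constant of the character $\cM^0$ \cite[Prop.~2.3.3]{LVZ}. Let $P_p(-,T)$ be the
reciprocal characteristic polynomial of Frobenius on $\mathrm D_{\mathrm{cris}}$. The value
predicted by \cite[Thm.~4.2.22]{FK}, in the explicit form used in \cite[\S3.1]{Fue}, is
\[ \FK(\phi,\chi,n)=(n-1)!\,\frac{P_p(\cM,T)}{P_p(\cM^0,T)}\Big|_{T=1}
  P_p\bigl((\cM^0)^*(1),1\bigr)\,\frac{\Omega_p}{\Omega_\infty}\,L(\cM,0). \]
It does not depend on the bases. Since $L(\cM,0)/\Omega_\infty$ is known to be algebraic, it
does not depend on our identification of $\CC$ with $\Qb_p$ either.

\subsection{Calculation of the predicted value}

\begin{prop}\label{prop:fk}
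  We have $\FK(\phi,\chi,n)=-s\,\chi_p(-1)\,\phi(U)^{-1}e^s\cL(f',\chi_p,n)$.
\end{prop}
\begin{proof}
  The Euler factor of $L(\cM,z)$ at $p$ is $P_p(\cM,p^{-z})^{-1}$, and
  $P_p(\cM^0,T)=1-\alpha'\chi_p(p)p^{-n}T$. Therefore
  \[ \frac{P_p(\cM,p^{-z})}{P_p(\cM^0,p^{-z})}\,L(\cM,z)=L(f',\chi_p,n+z), \]
  and we put $z=0$. Also $P_p((\cM^0)^*(1),1)=1-\bar\chi_p(p)p^{n-1}/\alpha'$.

  For the periods we first ignore the twists. We use the basis $\xi_f^{-s}$ of $V_p^{-s}$ and the
  coordinate $\langle\,\cdot\,,\omega_f\rangle$ on $V_\dR/\fil^{k-1}$. By (V2) and (V3), the
  complex determinant is
  \[ \langle\cp_\infty\xi_f^{-s},\omega_f\rangle=(2\pi i)^{1-k}\langle\xi_f^{-s},\xi_f\rangle
    =-s\,(2\pi i)^{1-k}\langle\xi_f^+,\xi_f^-\rangle. \]
  By (V3), the $p$-adic determinant is $\langle\beta\xi_f^{-s},y\rangle$, where
  $y=t^{1-k}\cp_p^{-1}\omega_f\in V_p\otimes\mathrm B_\dR^+$. It is a period of the unramified
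  line $V^0$, so it lies in the field $\widehat{\Q_p^{\mathrm{nr}}}\cdot\Qb_p$ and can be computed
  modulo $t$. The reduction $\bar y$ satisfies $\HT(\bar y)=\omega_f$, so $\lambda(\bar y)=1$ by
  Proposition~\ref{prop:ht}. By \eqref{eq:lambda} and Lemma~\ref{lem:descent} this means
  $\bar y\equiv\Xi_\phi^-/\phi(U)$ modulo $\CC_p\Xi_\phi^+$. Since
  $\beta\xi_f^{-s}=\Xi_\phi^+/e^{-s}$, the $p$-adic determinant is
  \[ \frac{\langle\Xi_\phi^+,\Xi_\phi^-\rangle}{e^{-s}\phi(U)}
    =\frac{e^s}{\phi(U)}\,\langle\xi_f^+,\xi_f^-\rangle. \]
  Twisting by $\bar\chi$ multiplies both determinants by the same algebraic number. Twisting by
  $\Q(n)$ multiplies them by $(2\pi i)^n$ and $t^n$. Hence
  \[ \frac{\Omega_p}{\Omega_\infty}
    =\frac{-s\,e^s}{\phi(U)\,\varepsilon(\cM^0)\,(2\pi i)^{n+1-k}}. \]
  Now use $\Ga(\chi_p)\Ga(\bar\chi_p)=\chi_p(-1)p^m$.
\end{proof}

\subsection{$p$-adic $L$-functions}

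We recall the construction of \cite{MTT} and \cite{Kit}, in order to fix signs and to allow
imprimitive $\theta$. Let $x=e^+\xi_f^++e^-\xi_f^-$, for any scalars $e^\pm$. Its values lie in a
lattice, because $\Div^0(\mathbb P^1(\Q))$ is finitely generated over $\Gamma_1(M)$. For $C=Dp^j$,
$a\in\Z$ and $0\le i\le k-2$, put
\[ \nu_i(a\bmod C)=a_p(f)^{-j}\,x(\{a/C\}-\{\infty\})\bigl((a-Cz)^i\bigr). \]
The relation $U_px=a_p(f)x$ says that these are distributions on $\Z/D\times\Z_p$. The
distribution $\nu_0$ is bounded. Modulo $p^j$ times a fixed lattice we have
$\nu_i(a\bmod C)\equiv a^i\nu_0(a\bmod C)$. Hence $\nu_i=\kappa^i\nu_0$, where $\kappa$ is the
$p$-adic coordinate. Define a measure $\mu_x$ on $G$ by
\[ \int_Gh\,d\mu_x=\int_Gh(y^{-1})\kappa(y)^{-1}\,d\nu_0(y). \]
Only $x^0$ enters into $\nu_0$. So the same formula applies to $\Xi^++\Xi^-$ and $\alpha$, and it
defines Kitagawa's $p$-adic $L$-function $\mu_F^\Kit\in\Lambda$. By \eqref{eq:control} we have
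$\phi(\mu_F^\Kit)=\mu_x$, with $e^\pm$ as in \eqref{eq:e}.

Put $\Ga(\bar\theta,v)=\sum_{a\bmod D}\bar\theta(a)e^{2\pi iav/D}$, and let $f_\theta$ be the cusp
form $\sum_va_v\Ga(\bar\theta,v)q^v$.

\begin{lem}\label{lem:moments}
  For every $\theta$ modulo $D$ we have
  \[ \int_G\chi\kappa^{-n}\,d\mu_x=e^s\,D^{n-1}\bar\chi_p(D)\,\cL(f_\theta,\chi_p,n). \]
\end{lem}
\begin{proof}
  Put $C=Dp^m$. The left side is
  \[ \bigl(1-\bar\chi_p(p)p^{n-1}/\alpha'\bigr)\sum_{a\bmod C}\bar\chi(a)\,\nu_{n-1}(a\bmod C). \]
  Here the first factor removes the multiples of $p$ when $m=0$. The substitution $a\mapsto-a$
  shows that only $x^s$ contributes, so we may replace $x$ by $e^s\xi_f$. We have
  \[ \int_{i\infty}^{a/C}e^{2\pi ivz}(a-Cz)^{n-1}dz
    =\frac{(n-1)!\,C^{n-1}}{(2\pi iv)^n}\,e^{2\pi iav/C}, \]
  and the Chinese remainder theorem gives
  \[ \sum_{a\bmod C}\bar\chi(a)e^{2\pi iav/C}
    =\bar\theta(p)^m\bar\chi_p(D)\,\Ga(\bar\chi_p)\,\chi_p(v)\,\Ga(\bar\theta,v). \]
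  Summing over $v$, with the usual analytic continuation in $n$, gives the claim.
\end{proof}

For primitive $\theta$ we have $f_\theta=\Ga(\bar\theta)\sum\theta(v)a_vq^v$, and the lemma is
the interpolation formula for $\mu_F^\Kit$ used in \cite[\S3.3]{Fue}. It lacks the Euler factors
at the primes dividing $D$, to which we now turn.

Let $\ell^\nu$ exactly divide $D$, with $\nu\ge1$, and let $\vartheta$ be a primitive character
modulo $\ell^\nu$. By Hida's theory of primitive families, the twists
$F_\phi^\new\otimes\vartheta$ are the newforms of one new Hida family; see
\cite[Thm.~4.1]{Hida} and \cite[\S12.7]{Nek}. Hence there is a polynomial
$P_\vartheta\in1+T\cI[T]$ such that $\phi(P_\vartheta)$ is the Euler polynomial of
$F_\phi^\new\otimes\vartheta$ at $\ell$, for every $\phi$. For imprimitive $\vartheta$ put
$P_\vartheta=1$.

\begin{dfn}\label{dfn:euler}
  Let $\gamma_\ell\in G$ have component $1$ at $\ell$ and component $\ell$ at the other primes.
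  Let $1_\vartheta\in\cO[1/p][(\Z/\ell^\nu)^\times]$ be the idempotent of $\vartheta$. Put
  \[ \cP_\ell=\sum_\vartheta1_\vartheta P_\vartheta([\gamma_\ell])\in\Lambda[1/p],\qquad
    \cP=\prod_{\ell\mid D}\cP_\ell. \]
\end{dfn}

For primitive $\chi$, the value of $\phi(\cP_\ell)$ at $\chi\kappa^{-n}$ is the reciprocal of the
Euler factor at $\ell$ of $L(\cM,z)$ at $z=0$.

\begin{cond}
  For a prime $\ell\mid(N,D)$ we consider the two conditions from \cite{Fue}.
  \begin{enumerate}[leftmargin=4.5em]
  \item[(nd$_\ell$)] $p\nmid\ell-1$.
  \item[(triv$_\ell$)] At $\ell$, the family $F$ is supercuspidal, or it is principal series or
    special and its defining characters have conductor less than $\ell^\nu$.
  \end{enumerate}
\end{cond}

Under (nd$_\ell$) the idempotents are integral, so $\cP_\ell\in\Lambda$. Under (triv$_\ell$), and
also if $\ell\nmid N$, the twist by a primitive $\vartheta$ has no inertia invariants at $\ell$,
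so $\cP_\ell=1$.

\begin{prop}\label{prop:division}
  We have $\mu_F^\Kit=\cP\mu'$ for some $\mu'\in\Lambda[1/p]$ which satisfies, for primitive
  $\theta$,
  \[ \phi\Bigl(\int_G\chi\kappa^{-n}d\mu'\Bigr)
    =e^s\,D^{n-1}\bar\chi_p(D)\,\Ga(\bar\theta)\,\cL(f',\chi_p,n). \]
  If $\cP\in\Lambda$, then $\mu'\in\Lambda$.
\end{prop}
\begin{proof}
  We first divide at a single point $\phi$. Fix any $\theta=\prod\theta_\ell$ modulo $D$. Up to a
  constant, $L(f_\theta,z)$ is an Euler product whose factors at primes not dividing $D$ are
  those of $f'$. Its factor at $\ell\mid D$ is
  \[ \sum_{j\ge0}a_{\ell^j}\,\theta^{(\ell)}(\ell)^j\,\Ga(\bar\theta_\ell,\ell^j)\,T^j,\qquad
    T=\ell^{-z}, \]
  where $\theta^{(\ell)}$ is the part of $\theta$ prime to $\ell$. This factor is constant if
  $\theta_\ell$ is primitive, and it is a polynomial if $\theta_\ell\ne1$. If $\theta_\ell=1$,
  then $\Ga(\bar\theta_\ell,\ell^j)$ is constant for large $j$, so the factor is a polynomial
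  plus a multiple of the Euler factor of $f'$. Hence there is $A\in\Qb_p[\Z_p^\times]$ with
  \[ \cL(f_\theta,\chi_p,n)=A(\chi_p\kappa^{-n})\,\cL(f',\chi_p,n), \]
  and $A$ is a multiple of the $\theta$-component $\phi(\cP)_\theta$. For primitive $\theta$ we
  have $A=\Ga(\bar\theta)\phi(\cP)_\theta$.

  Apply Lemma~\ref{lem:moments} with $D=1$ to the symbol
  $e^+\xi_{f'}^{\theta(-1)}+e^-\xi_{f'}^{-\theta(-1)}$. This gives a bounded measure $\mu_\theta$
  on $\Z_p^\times$ with the values $e^s\cL(f',\chi_p,n)$. A bounded measure is determined by its
  values for $n=1$, so
  \begin{equation}\label{eq:pointwise}
    \phi(\mu_F^\Kit)_\theta=D^{-1}[D]^{-1}A\,\mu_\theta.
  \end{equation}

  Now write $\Lambda=\cI[H][[X]]$ with $H=(\Z/D)^\times\times\mu_{p-1}$. At each character of $H$,
  the component of $\cP$ lies in $\cI[[X]]$. It is nonzero modulo the maximal ideal of $\cI$.
  Indeed, the $P_\vartheta$ have constant term $1$, and the reduction of $[\gamma_\ell]$ is a
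  nonconstant power series, hence transcendental over the residue field. So in each component we
  have a Weierstra\ss{} division $\mu_F^\Kit=\cP\mu'+\mu''$, with $\mu''$ a polynomial of degree
  less than the Weierstra\ss{} degree of $\cP$. This division is unique and commutes with $\phi$.
  By \eqref{eq:pointwise}, $\phi(\mu'')=0$ and $\phi(\mu')$ has the stated values. Since the
  points $\phi$ are dense, $\mu''=0$.

  If $\cP\in\Lambda$, the same division can be carried out over each local factor of $\cI[H]$.
  By uniqueness its quotient is $\mu'$.
\end{proof}

\begin{thm}\label{thm:main}
  In Situation~\ref{sit}, assume Conditions~\ref{cond:free} and~\ref{cond:line}.
  \begin{enumerate}
  \item There is $\mu_F^\FK\in U^{-1}\Lambda[1/p]\subseteq\widetilde\Lambda[1/p]$ such that
    \[ \phi\Bigl(\int_G\chi\kappa^{-n}\,d\mu_F^\FK\Bigr)=\chi_p(-1)\,\FK(\phi,\chi,n) \]
    for every arithmetic point $\phi$ of weight $k$, every primitive $\chi$ of conductor $Dp^m$
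    with $m\ge0$, and every $n$ with $1\le n\le k-1$.
  \item Suppose that each prime $\ell\mid(N,D)$ satisfies \textup{(nd$_\ell$)} or
    \textup{(triv$_\ell$)}. Then $\mu_F^\FK\in U^{-1}\Lambda\subseteq\widetilde\Lambda$, and as
    ideals of $\widetilde\Lambda$
    \[ (\mu_F^\Kit)=(\mu_F^\FK)\prod_{\ell\mid(N,D)}(\cP_\ell). \]
  \item Suppose that each prime $\ell\mid(N,D)$ satisfies \textup{(triv$_\ell$)}, with or
    without \textup{(nd$_\ell$)}. Then $(\mu_F^\Kit)=(\mu_F^\FK)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  The element $\sum_ae^{2\pi ia/D}[a]^{-1}$ of $\cO[(\Z/D)^\times]$ has the value
  $\Ga(\bar\theta)$ at a primitive $\theta$, and this value divides $D$. Replace the element by
  $1$ on those local factors where it is not a unit, and multiply it by $D^{-1}[(1,D)]^{-1}$. We
  get a unit $\mu_D\in\cO[G]$ with the value $D^{n-1}\bar\chi_p(D)\Ga(\bar\theta)$ at
  $\chi\kappa^{-n}$ for primitive $\chi$. The element $[-1]$ has the value $-s$. Put
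  \[ \mu_F^\FK=[-1]\,U^{-1}\mu_D^{-1}\mu'. \]
  Then (a) follows from Propositions~\ref{prop:fk} and~\ref{prop:division}. We have
  $\mu_F^\Kit=[-1]\,U\mu_D\cP\mu_F^\FK$, and $U$ is a unit by Theorem~\ref{thm:unit}. Since
  $\cP\in\Lambda$ in case (b) and $\cP=1$ in case (c), these two parts follow.
\end{proof}

We end by comparing the statement with the printed one.

\begin{rem}\label{rem:compare}
  \begin{enumerate}
  \item In \cite[\S3.3]{Fue} the function $\mu_F^\FK$ is placed in $\Lambda[1/p]$. This cannot
    hold literally. For $k\ge3$ the number $\phi(\alpha)$ is not a root of unity, so
    $\phi(U)\notin\Qb_p$ by Lemma~\ref{lem:descent}. By Proposition~\ref{prop:fk}, the nonzero
    predicted values are then not in $\Qb_p$ either. The conjecture of Fukaya and Kato is
    formulated with unramified scalars, and \cite[\S2.6]{Fue} suppresses them by omitting an
    unramified twist. If one identifies the free module $U^{-1}\Lambda$ with $\Lambda$
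    accordingly, Theorem~\ref{thm:main} takes the printed form.
  \item The counterpart of Theorem~\ref{thm:unit} in \cite[\S3.2.4]{Fue} is deduced from
    non-vanishing at all arithmetic points. This is not enough, as the element $p$ shows. Our
    proof needs no hypothesis on the residual representation. Without it, and so without
    Theorem~\ref{thm:cdt}, Propositions~\ref{prop:fk} and~\ref{prop:division} still give the
    interpolation formula, with $U$ as a possible denominator.
  \item The elements $\mu_\ell(F)$ of \cite[\S3.3]{Fue} are introduced to interpolate the same
    Euler polynomials as our $\cP_\ell$, multiplied by the square of the order of
    $(\Z/\ell^\nu)^\times$. That constant is a unit under (nd$_\ell$), and it is divided out again
    in the definition of $\mu_F^\FK$ there. That definition multiplies $\mu_F^\Kit$ by the Euler
    polynomials, whereas the interpolation formula requires dividing by them.
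    Proposition~\ref{prop:division} shows that the division is possible.
  \end{enumerate}
\end{rem}

\end{document}
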